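# Absence of incommensurate quantum liquids in rotor chains with spatially-modulated symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotor chains that conserve an incommensurate Fourier component of the particle number have been predicted to pass from a Mott insulator to a two-species Luttinger liquid as the ratio $J/U$ of hopping to repulsion grows. We prove that at integer filling this liquid does not exist. For every $J/U$, all charged sectors lie above the ground state by a gap that is independent of the system size and grows at least linearly with the charge. The dual height field has exponential tails, so the charge in an interval has bounded fluctuations. At large $J/U$ the charge gap is $U\exp[-(J/U)^{1/2+o(1)}]$, which allows short chains to appear gapless. The instability is caused by composite vortices with arbitrarily small scaling dimension. We turn one such vortex into an exact local map from the worldlines of the model to a dilute gas. The proof also covers the Villain form of the model and chains with exponential symmetries.

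## I. Introduction

A spatially modulated symmetry is generated by a charge $\sum_j\alpha_j n_j$ whose weights depend on position. Dipole conservation is the best known example, but the weights can also grow exponentially or oscillate with a wave vector $k^*$ [2]. These conservation laws restrict the motion of particles, and it is natural to ask which compressible phases survive the restriction.

Sala, You, Hauschild and Motrunich [1] addressed this question for bosonic and rotor chains with $\cos k^*=p/2q$. They predicted a Mott insulator at small $J/U$ and a phase with quasi-long range order (QLRO) and central charge $2$ at large $J/U$, for both commensurate and incommensurate $k^*$. In the incommensurate case the evidence was a renormalization group analysis of the elementary vortex in the Villain form of the rotor model, and simulations of bosonic chains with up to $40$ sites. They conjectured a transition of Berezinskii–Kosterlitz–Thouless (BKT) type. They also suggested that rotor chains with exponential symmetries are always gapped.

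Later work derived the general Goldstone action for modulated symmetries, with gapless modes at $\pm k^*$ in the oscillating case [3]. For exponential symmetries, a "breakdown condensate" with one low-lying state in each of exponentially many sectors has been reported in boson and spin chains [4–6]. To our knowledge, the incommensurate liquid has been neither established nor ruled out.

In this work we rule it out for the rotor and Villain models of Ref. [1] at integer filling. These chains are incompressible at every coupling, so there is no BKT transition into a charge liquid. The result is nonperturbative and holds for a general class of integer polynomials defining the symmetry.

Several ingredients have precedents. A composite vortex is known, by field-theoretic arguments, to destabilize the Lifshitz theory of dipole-conserving chains [7,8]. Instantons produce confinement at all couplings in three-dimensional compact electrodynamics [9,10]. Multiplying a Green function by an integer polynomial to improve its decay is a standard way to construct homoclinic points in algebraic dynamics [11]. For incommensurate $k^*$ no such points exist [12], and we use approximate ones. The main external tool is Ginibre's correlation inequality [13].

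The paper proceeds as follows. Sec. II defines the models and states the results. Sec. III introduces the composite vortices, and Sec. IV uses them to construct a dilute worldline gas. Sec. V derives the charge gap and the localization of the height field. Sec. VI bounds the gap from above, and Sec. VII lists open questions. Two lemmas are proved in the appendices.

## II. Rotor models and main results

We identify a finitely supported sequence $(a_j)$ with the Laurent polynomial $a(z)=\sum_j a_jz^j$, so that products are convolutions. The norms $\|a\|_1$ and $\|a\|_2$ refer to the coefficients. For real $x$, we write $\{x\}\in[-\frac12,\frac12)$ for $x$ minus the nearest integer, and we apply this to sequences entry by entry.

Let $P(z)=\sum_{i=0}^dP_iz^i$ have integer coefficients, with $d\ge1$ and $P_0P_d\neq0$. On an open chain of rotors with $[\theta_i,n_j]=i\delta_{ij}$, consider

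$$
H=\frac U2\sum_{j=1}^Ln_j^2-\sum_{l=1}^{L-d}J_l\cos N_l,\qquad N_l=\sum_{i=0}^dP_i\,\theta_{l+i},\qquad 0\le J_l\le J. \tag{1}
$$

An integer mean density is absorbed in $n_j$. We assume throughout:

**(H)** No root of $P$ is a root of unity, and the roots on the unit circle are simple.

The rotor model of Ref. [1] has $P=q-pz+qz^2$ with $q\ge1$ and $p\ge0$. By Niven's theorem it satisfies (H) exactly when $p/q\notin\{0,1,2\}$. This includes every incommensurate case and every exponential case $p>2q$. The rotor version of the breakdown chain, $P=1-2z$, also satisfies (H).

The operator $e^{\pm iN_l}$ changes $n(z)$ by $\pm z^lP(z)$. Write $n\equiv n'$ if $n-n'$ is $P$ times an integer Laurent polynomial. Then $H$ preserves the class $[n]$, which we call a sector. Each root $\zeta$ of $P$ gives a conserved charge

$$
Q_\zeta=\sum_j\zeta^jn_j .
$$

For coprime $q,p$ with $p<2q$, Gauss's lemma shows that the single complex number $Q_\zeta$, with $\zeta=e^{ik^*}$, determines the sector.

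The ground state $\Omega$ is unique and positive in the angle basis. It overlaps the state $n=0$ and hence lies in the neutral sector $[0]$. In that sector $n=PX$ defines the integer height field $X$. We write $E_0$ for the ground-state energy, $E_{[n]}$ for the lowest energy in a sector, and $\langle\cdot\rangle$ for expectations in $\Omega$. Positive constants $C,c$ depend only on $P$ and may change from line to line.

**Theorem 1 (charge gap).** *For all $J,U>0$ there are $\Delta,\mu_c>0$, depending only on $P,J,U$, such that for every $L$, every sector $[n]\ne[0]$, and every root $\zeta$ on the unit circle,*

$$
E_{[n]}-E_0\ge\Delta,\qquad E_{[n]}-E_0\ge\mu_c|Q_\zeta| . \tag{2}
$$

*The first bound also holds if there is no such root.*

**Theorem 2 (localized heights).** *There is $\epsilon>0$, depending only on $P,J,U$, such that $\langle e^{\epsilon|X_j|}\rangle\le2$ for all $L$ and $j$.*

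**Theorem 3 (size of the gap).** *Let $J_l=J$ and $\kappa=\sqrt{J/U}\ge2$. The charge gap $\Delta_L=\min_{[n]\ne[0]}E_{[n]}-E_0$ satisfies*

$$
Ue^{-C\kappa\ln\kappa}\le\Delta_L\le CU\left(L^{-1}+e^{-c\kappa}\right). \tag{3}
$$

These statements exclude the QLRO phase in both the charged and the neutral channel.

1. The correlator $\langle e^{-i\theta_j}e^{-\tau(H-E_0)}e^{i\theta_j}\rangle$ is at most $e^{-\Delta\tau}$, so it is not a power law.
2. A modulated chemical potential $-\mathrm{Re}(\mu Q_\zeta)$ with $|\mu|<\mu_c$ leaves the ground state unchanged. The Mott lobe thus extends to arbitrarily large $J/U$.
3. For small fixed $s$, $\langle\cos s(X_j-X_{j'})\rangle\ge\frac12$ at all separations. In the incommensurate Gaussian theory this correlator vanishes for $s\neq0$ and $j\ne j'$.
4. Since $P(\zeta)=0$, the part of $Q_\zeta$ in an interval is a combination, with bounded coefficients, of at most $2d$ heights near its ends. Its variance is therefore bounded. The predicted density correlator $-A\cos(k^*r)/r^2+O(r^{-3})$ with $A\neq0$ would give the variance $S(k^*)L_0+A\ln L_0+O(1)$ on an interval of length $L_0$, where $S(k)$ is the structure factor. This is unbounded.

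In the proofs we set $\kappa=\max(2,\sqrt{J/U})$ and measure energy in units of $\kappa U$. Then $U=1/\kappa$ and $J\le\kappa$.

## III. Composite vortices

We begin with a heuristic, which is not used in the proofs. In the Gaussian theory of the three-site model, the equal-time height covariance is $\sqrt{J/U}/(2|P(e^{ik})|)$. For an integer sequence $m$, the vortex operator $\cos(2\pi\sum_jm_jX_j)$ then has scaling dimension

$$
\frac{\pi\sqrt{J/U}}{q\sin k^*}\,\bigl|m(e^{ik^*})\bigr|^2 . \tag{4}
$$

The elementary vortex $m=1$ is irrelevant at large $J/U$, as found in Ref. [1]. However, for $m=1-z^N$ and incommensurate $k^*$, the dimension (4) is never zero and becomes arbitrarily small for suitable $N$. Some of these operators are therefore relevant at every coupling. They describe clusters that are almost neutral, so they escape the strong spatial confinement that Ref. [1] found for exactly neutral clusters.

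The following lemma, proved in App. A, makes this precise.

**Lemma 1.** *There is $C_0$, depending only on $P$, with the following property. Let $M\ge e^{C_0\kappa\ln\kappa}$ be an integer and put $R=M^{5d}$. Then there are real Laurent polynomials $u,f$ and a product $m$ of factors $1-z^N$, $N\ge1$, such that*

$$
m=Pu+f,\qquad\|f\|_1\le R^{-16}. \tag{5}
$$

*There is also a continuous path of real sequences $\psi(\tau)$, linear between integer times, with $\psi(0)=u$, $\psi(R)=0$ and*

$$
\mathcal S=2\pi^2\kappa\int_0^R\left(\|\dot\psi\|_2^2+\|\{P\psi\}\|_2^2\right)d\tau\le\ln R. \tag{6}
$$

*The sequences $f$, $\psi(\tau)$ and $P\psi(\tau)$ are supported in $[-R,R]$.*

Equation (5) says that a local rotation of the angles with profile $2\pi u$ is a symmetry up to an error $R^{-16}$. Equation (6) says that the system can tunnel through this rotation with the much larger amplitude $R^{-1}$.

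We take the smallest allowed $M$. By enlarging $C_0$, we may assume that $R\ge\kappa$ and that $R$ exceeds any given constant depending only on $P$. We use this without further comment.

The ring $\mathbb Z[z,z^{-1}]$ has unique factorization. The irreducible factors of $m$ are cyclotomic, so by (H) none of them divides $P$. Consequently

$$
mn\equiv0\ \Longrightarrow\ n\equiv0,\qquad\text{and}\qquad m(\zeta)\ne0\ \text{ whenever }P(\zeta)=0. \tag{7}
$$

This is the step that fails for commensurate $k^*$.

## IV. Worldline formulation

Expanding $\mathrm{Tr}\,e^{-\beta H}$ in the number basis gives a probability measure $\mathbb P$, with expectation $\mathbb E$, on $\beta$-periodic paths $n(\tau)$. The trace includes all sectors. A jump at $l$ changes $n$ by $\pm z^lP$ and has weight $(J_l/2)d\tau$. The path also carries the weight $\exp(-\frac U2\int\|n\|_2^2d\tau)$. Outside the chain we set $n_j=0$ and allow no jumps. We take

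$$
T=R^8,\qquad\beta=L_\tau T,\qquad L_\tau\in\mathbb N .
$$

### A. Renormalized charges

At each time define

$$
\xi=un,\qquad\nu=mn-P\bigl(\xi-\{\xi\}\bigr)=P\{\xi\}+fn. \tag{8}
$$

The first expression shows that $\nu$ is an integer configuration with

$$
\nu\equiv mn. \tag{9}
$$

By Eq. (7), $\nu$ therefore determines the sector. The second expression shows that $\nu$ vanishes wherever $\xi$ is close to integers and $n$ is not very large. Moreover, $\xi$ evolves slowly modulo $1$: by Eq. (5), a jump at $l$ changes $\xi_j$ by $\mp f_{j-l}$ modulo $1$.

To detect the value of $\xi_j$ we use

$$
\Gamma(x)=\frac{\sum_{k\in\mathbb Z}e^{-k^2}e^{2\pi ikx}}{\sum_{k\in\mathbb Z}e^{-k^2}},\qquad 0<\Gamma\le1,\qquad\Gamma(x)\ge1-10\{x\}^2. \tag{10}
$$

Positivity follows from Poisson summation. The last bound holds because the weights $e^{-k^2}$ have variance below $\frac12$. In App. B we prove three estimates.

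**Lemma 2.**

*(a) Let $\mathcal N_A$ count the jumps in a finite union $A$ of segments $\{l\}\times I$ of total length $|A|$. For $0\le x\le1$,*
$$\mathbb E\,e^{x\mathcal N_A}\le e^{2\kappa x|A|}.$$

*(b) For real piecewise constant functions $h_j(\tau)$,*
$$\mathbb E\exp\Bigl(\sum_j\int h_jn_j\,d\tau\Bigr)\le\exp\Bigl(\frac\kappa2\sum_j\int h_j^2\,d\tau\Bigr).$$

*(c) Take finitely many points $(j_a,\tau_a)$ with integer times, any two of which are more than $2R$ apart in space or at least $R$ apart on the time circle. For all real $x_a$,*
$$
\mathbb E\prod_a\Gamma\bigl(\xi_{j_a}(\tau_a)-x_a\bigr)\le\prod_a\Bigl(1-\frac{3\{x_a\}^2}{R}\Bigr). \tag{11}
$$

### B. Diluteness

A cell $\sigma=(j,t)$ consists of a site $j\in\mathbb Z$ and the time window $[tT,(t+1)T]$, with $t$ taken modulo $L_\tau$. Let $\rho_\sigma$ be the maximum of $|\nu_j|$ in this window, and set

$$
g_\sigma=e^{R\rho_\sigma}\,\mathbf 1\{\rho_\sigma\ge1\}.
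$$

We now show that every finite set $\Lambda$ of cells satisfies

$$
\mathbb E\prod_{\sigma\in\Lambda}g_\sigma\le e^{-R|\Lambda|}. \tag{12}
$$

Put $B=R^{14}$ and $\delta=1/(8\|P\|_1)$. For $\sigma=(j,t)$, let $\mathcal N_\sigma$ be the number of jumps at $l=j$ in the window, and let $\bar n_\sigma$ be the time average of $n_j$ there. Call $\sigma$ *frozen* if there is $x\in R^{-1}\mathbb Z/\mathbb Z$ with $|\{x\}|\ge\delta$ such that $|\{\xi_j(\tau)-x\}|\le1/R$ throughout the window. Define

$$
b_\sigma=\lfloor\mathcal N_\sigma/B\rfloor+\lfloor|\bar n_\sigma|/B\rfloor+\mathbf 1\{\sigma\text{ frozen}\}. \tag{13}
$$

*Step 1: $b$ controls $\rho$.* Fix $\sigma=(j,t)$ and let $b^*=\max_{|i-j|\le2R}b_{(i,t)}$. Within the window, $n_i$ differs from its average by at most the total size of its jumps. Hence

$$
|n_i(\tau)|\le(1+\|P\|_1)B(1+b^*)\qquad\text{for }|i-j|\le R, \tag{14}
$$

and Eq. (5) gives $|(fn)_j|\le(1+b^*)/4$. If $b^*\ge1$, Eq. (8) yields $|\nu_j|\le\|P\|_1b^*$.

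If $b^*=0$, each $\xi_i$ with $j-d\le i\le j$ moves by at most $B\|f\|_1\le R^{-2}$ modulo $1$ during the window. It therefore stays within $1/R$ of some $x\in R^{-1}\mathbb Z/\mathbb Z$. Its cell is not frozen, so $|\{x\}|<\delta$ and $|\{\xi_i\}|\le2\delta$. Then $|\nu_j|\le\frac14+\frac14$, and the integer $\nu_j$ vanishes. In both cases

$$
\rho_{(j,t)}\le\|P\|_1\sum_{|i-j|\le2R}b_{(i,t)}. \tag{15}
$$

*Step 2: frozen cells are rare.* Any set $\Lambda$ has a subset $\Lambda'$ of size at least $|\Lambda|/(2R+1)$ whose sites are congruent modulo $2R+1$. In each cell of $\Lambda'$, sample $\xi_j$ at the $R^7$ times $tT+iR$, $0\le i<R^7$. These points satisfy the hypothesis of Lemma 2(c). If the cell is frozen at $x$, each sample has $\Gamma(\xi_j-x)\ge1-10/R^2$. There are at most $R$ choices of $x$ per cell, so

$$
\begin{aligned}
\mathbb P(\text{all cells of }\Lambda\text{ are frozen})
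&\le\left[R\left(\frac{1-3\delta^2/R}{1-10/R^2}\right)^{R^7}\right]^{|\Lambda'|}\\
&\le\left(Re^{-\delta^2R^6}\right)^{|\Lambda|/(2R+1)}\le e^{-3R^4|\Lambda|}.
\end{aligned} \tag{16}
$$

*Step 3: exponential moments.* Let $b'$ be any of the three terms in Eq. (13). We claim that $\mathbb E\exp(3R^4\sum_\Lambda b'_\sigma)\le e^{|\Lambda|}$. Put $x=3R^4/B=3R^{-10}$.

- For the first term, Lemma 2(a) gives a factor $e^{2\kappa xT}\le e^{6/R}$ per cell.
- For the second, sum over the signs of the $\bar n_\sigma$ and apply Lemma 2(b) with $h=\pm x/T$. This gives $2e^{\kappa x^2/2T}\le e$ per cell.
- For the third, expand $\prod_\sigma(1+e^{3R^4}\mathbf 1\{\sigma\text{ frozen}\})$ and use Eq. (16). This gives $2$ per cell.

Hölder's inequality now implies

$$
\mathbb E\exp\Bigl(R^4\sum_{\sigma\in\Lambda}b_\sigma\Bigr)\le e^{|\Lambda|}. \tag{17}
$$

Finally, let $\Lambda^+$ be $\Lambda$ widened by $2R$ sites on each side, so that $|\Lambda^+|\le5R|\Lambda|$. Equation (15) gives $R^2\sum_\Lambda\rho_\sigma\le R^4\sum_{\Lambda^+}b_\sigma$. Thus $\mathbb E\exp(R^2\sum_\Lambda\rho_\sigma)\le e^{5R|\Lambda|}$. Since $g_\sigma\le e^{R-R^2}e^{R^2\rho_\sigma}$, Eq. (12) follows.

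## V. Mott insulator at all couplings

With Eq. (12) in hand we can apply a Peierls argument to $\nu$. Call a cell occupied if $\rho_\sigma\ge1$. Call two cells adjacent if their sites differ by at most $3R$ and their windows are equal or consecutive. A *cluster* is a connected component of the occupied cells.

Each cell has at most $20R$ neighbors. By the standard bound on connected subgraphs, at most $(20eR)^s\le(60R)^s$ connected sets of $s$ cells contain a given cell. We write $\eta=60Re^{-R}$, which is small.

For a cluster $\gamma$, let $\nu^\gamma(\tau)$ be the restriction of $\nu(\tau)$ to its cells. This is consistent at the boundary between two windows, since a site with $\nu_j\neq0$ at that time is occupied in both.

A jump at $l$ changes $\nu$ only on $[l-R,l+R+d]$, and by Eq. (9) the change is $\equiv0$. Every site at which $\nu$ changes is occupied, because $\nu_j$ is nonzero before or after the jump. All these sites therefore lie in one cluster. It follows that *the class of each $\nu^\gamma$ is separately conserved*.

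Call a cluster *spanning* if it meets every time window. A nonspanning cluster has $\nu^\gamma=0$ in some window, so $\nu^\gamma\equiv0$ at all times.

### A. Charge gap

For a sector $[n]$, define

$$
\ell=\min\{\|\nu'\|_1:\ \nu'\equiv mn\}.
$$

If the path lies in this sector, then at every time the spanning clusters together carry a configuration congruent to $mn$. Their union $\Lambda$ thus satisfies $\sum_\Lambda\rho_\sigma\ge L_\tau\ell$.

Each component of $\Lambda$ contains a cell of the window $t=0$, and $\nu$ can be nonzero on at most $L+3R$ sites. Summing Eq. (12) over all such sets $\Lambda$ gives

$$
\mathbb P([n])\le e^{-RL_\tau\ell}\sum_\Lambda e^{-R|\Lambda|}\le e^{-RL_\tau\ell}\Bigl(1+\sum_{s\ge1}\eta^s\Bigr)^{L+3R}. \tag{18}
$$

The left side is $\mathrm{Tr}_{[n]}e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$. Taking $L_\tau\to\infty$ at fixed $L$, we obtain

$$
E_{[n]}-E_0\ge R\ell/T=R^{-7}\ell. \tag{19}
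$$

By Eq. (7), $\ell\ge1$ in every charged sector. Evaluating $\nu'\equiv mn$ at a root with $|\zeta|=1$ gives $\ell\ge|m(\zeta)||Q_\zeta|$. Restoring units, Theorem 1 follows with

$$
\Delta=\kappa UR^{-7},\qquad\mu_c=\Delta\min_{\zeta}|m(\zeta)|>0,
$$

where the minimum is over the roots on the unit circle. Since $\ln R\le C\kappa\ln\kappa$, this also proves the lower bound in Theorem 3.

### B. Localization of the height field

Let $\mathcal E$ be the event that no cluster spans. By Eq. (12),

$$
1-\mathbb P(\mathcal E)\le(L+3R)\sum_{s\ge L_\tau}\eta^s,
$$

which vanishes as $\beta\to\infty$. On $\mathcal E$ we have $\nu\equiv0$, so $n=PX$ by Eq. (7). We work at $\tau=0$ and set

$$
Y=\{\xi\}+fX,\qquad PY=\nu. \tag{20}
$$

Each cluster has $\nu^\gamma=PY^\gamma$ with $Y^\gamma$ finitely supported, and $Y=\sum_\gamma Y^\gamma$. In App. A we construct a bounded sequence $G$ with $PG=1$. Then $Y^\gamma=G\nu^\gamma$, and so

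$$
|Y_j^\gamma|\le\|G\|_\infty\sum_{\sigma\in\gamma}\rho_\sigma .
$$

Compare the lowest and highest powers of $z$ in $\nu^\gamma=PY^\gamma$. They show that $Y_j^\gamma\ne0$ requires $\gamma$ to contain cells $(j_1,0)$ and $(j_2,0)$ with $j_1\le j<j_2$. If $\gamma$ has $s$ cells, then $j-j_1<3Rs$. Hence there are at most $3Rs(60R)^s$ such connected sets. Summing Eq. (12) over their possible unions gives

$$
\mathbb E\left[\mathbf 1_{\mathcal E}\,e^{R|Y_j|/\|G\|_\infty}\right]\le\exp\Bigl(\sum_{s\ge1}3Rs\,\eta^s\Bigr)\le e. \tag{21}
$$

Equations (14) and (17) likewise bound an exponential moment of $n_j(0)$, uniformly in $L$, $j$ and $\beta$. As $\beta\to\infty$, the law of $n(0)$ converges to the ground-state distribution. Both bounds pass to the limit by Fatou's lemma.

It remains to recover $X$. At each root of $P$ we have $f(\zeta)=m(\zeta)\ne0$. Hence there are real Laurent polynomials $\alpha,\alpha'$, independent of $L$, with $\alpha f+\alpha'P=1$. Therefore

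$$
X=\alpha\,(Y-\{\xi\})+\alpha'n .
$$

Each $X_j$ is a fixed finite combination of variables with uniformly bounded exponential moments. Hölder's inequality bounds $\langle e^{\epsilon|X_j|}\rangle$ uniformly for small $\epsilon$. By Jensen's inequality, a further decrease of $\epsilon$ reduces the bound to $2$. This proves Theorem 2.

### C. Villain action

The Villain model of Ref. [1] has integer times, integer currents $r$ with $n(\tau+1)-n(\tau)=Pr(\tau)$, and weight

$$
\exp\Bigl[-\tfrac12\sum_\tau\bigl(K_\tau\|r\|_2^2+K_x\|n\|_2^2\bigr)\Bigr].
$$

Define sector energies as minus the logarithms of the top eigenvalues of the transfer operator. Theorems 1 and 2 then hold for all $K_\tau,K_x>0$.

To see this, take $\kappa=\max(2,K_\tau^{-1},K_x^{-1})$ and regard each time step as $|r_l|$ unit jumps at each $l$, performed one after another. Lemma 2 remains valid, as shown at the end of App. B. The arguments above used no other estimate on the measure.

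## VI. Size of the charge gap

We now prove the upper bound in Theorem 3, in the original units. For a Lipschitz function $F(\theta)$, integration by parts gives

$$
\langle F\Omega|(H-E_0)|F\Omega\rangle=\frac U2\sum_j\bigl\langle|\partial_{\theta_j}F|^2\bigr\rangle. \tag{22}
$$

We first show, by an estimate of Agmon type [14], that $N_l$ is rarely close to $\pi$. The linear forms $N_l$ are independent, so a translation of the angles shifts one of them by $\pi$ and fixes the others. This implies $H+2J\cos N_l\ge E_0$. If $\chi(N_l)$ is real and supported within $\pi/3$ of $\pi$, Eq. (22) then yields

$$
J\langle\chi^2\rangle\le\frac U2\|P\|_2^2\,\langle\chi'^2\rangle .
$$

Let $\Pi(r)$ be the probability that $N_l$ lies within $r$ of $\pi$. Choose $\chi=1$ on that arc, with linear ramps of width $h=\|P\|_2/\kappa$. We find $\Pi(r)\le\frac12\Pi(r+h)$ whenever $r+h\le\pi/3$. Iteration gives

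$$
\Pi(\pi/6)\le2e^{-2c\kappa}. \tag{23}
$$

Next we spread one unit of charge over a length $L_0$. Suppose $L\ge4d$. Put $j_0=\lfloor L/2\rfloor$ and take an integer $1\le L_0\le L/4$. Define

$$
y_l=-G_{l-j_0}\max\bigl(0,\,1-|l-j_0|/L_0\bigr),\qquad w=z^{j_0}+Py .
$$

Since $PG=1$ and $G$ is bounded, $w$ has $O(L_0)$ nonzero entries, each of size $O(1/L_0)$. Thus $\|w\|_2^2\le C/L_0$.

Let $\varphi$ be continuous and $2\pi$-periodic, with slope $-5$ within $\pi/6$ of $\pi$ and slope $1$ elsewhere. Set

$$
F=\exp\Bigl[i\theta_{j_0}+i\sum_ly_l\,\varphi(N_l)\Bigr].
$$

Each factor $e^{iy_l\varphi(N_l)}$ is a Fourier series in $N_l$. Hence $F\Omega$ is a normalized state in the charged sector $[z^{j_0}]$. Moreover, $\partial_{\theta_j}F=iF\,(w-6Py')_j$, where $y'_l=y_l$ if $N_l$ is within $\pi/6$ of $\pi$ and $y'_l=0$ otherwise. Equations (22) and (23) give

$$
\Delta_L\le CU\left(L_0^{-1}+L_0e^{-2c\kappa}\right).
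$$

The choice $L_0=\lfloor\min(L/4,e^{c\kappa})\rfloor$ proves the bound. For $L<4d$ it suffices to take $y=0$.

## VII. Conclusions and outlook

At integer filling, rotor chains with incommensurate modulated symmetries are incompressible for every $J/U$. Their charges have a dense spectrum in the thermodynamic limit, yet a single gap separates all charged sectors from the ground state. The height field is localized, which excludes the density correlations of a Luttinger liquid.

The charge gap also holds for exponential symmetries. This proves the suggestion of Ref. [1] for charged excitations. It also shows that these rotor chains lack the nearly degenerate sectors that characterize the breakdown condensate.

The results have two limitations. First, we have not proved a spectral gap within the neutral sector, and we do not exclude transitions between different insulators. Second, the proof uses positivity in both the number and the angle basis. It does not cover noninteger filling, or the boson and spin Hamiltonians simulated in Refs. [1,4–6].

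For the incommensurate bosons we expect the same instability, because the vortices $1-z^N$ are insensitive to a uniform shift of the heights. If so, the critical behavior seen for $L\le40$ is a crossover. This would be consistent with Theorem 3, by which the rotor gap is $O(U/L)$ up to exponentially large lengths. A proof for bosons remains open. The commensurate liquid of Ref. [1] is not affected by our argument.

## Appendix A: Construction of the composite vortex

**Green function.** By (H), $1/P$ is the sum of simple fractions $c_\zeta/(1-z/\zeta)$ over the roots on the unit circle and a rational function with no poles on the circle. Expand the former in nonnegative powers of $z$, and the latter in its Laurent series on the circle. This gives a real bounded sequence with $PG=1$:

$$
G_j=\mathbf 1\{j\ge0\}\sum_{|\zeta|=1}c_\zeta\zeta^{-j}+G'_j,\qquad|G'_j|\le Ce^{-c|j|}. \tag{A1}
$$

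**A single factor.** Let $M\ge2$ be an integer. By Dirichlet's simultaneous approximation theorem, there is $1\le N\le M^d$ with $|\zeta^N-1|\le2\pi/M$ for all roots on the circle. Put $m_M=1-z^N$. Let $u_M$ be the restriction of $m_MG$ to $|j|\le2M^d$, and set $f_M=m_M-Pu_M$.

By Eq. (A1), every discarded entry of $m_MG$ is at most $C/M$ in size. The sequence $f_M$ equals $P$ times the discarded part, and it is supported on at most $2d$ sites next to the two cuts. Therefore

$$
\|f_M\|_1\le C/M,\qquad\|u_M\|_1\le CM^d. \tag{A2}
$$

Introduce the norm

$$
\|u\|_*^2=\int_{-\pi}^\pi\frac{dk}{2\pi}\,|P(e^{ik})|\,|u(e^{ik})|^2,
$$

which satisfies $\|au\|_*\le\|a\|_1\|u\|_*$. On the unit circle $|Pu_M|\le C$, so $|u_M|\le C\min(M^d,1/|P|)$. Since the zeros of $P$ there are simple,

$$
\|u_M\|_*^2\le C\int_{-\pi}^\pi\min\bigl(M^d,1/|P|\bigr)\,dk\le C\ln M. \tag{A3}
$$

**A product of factors.** We use a high power of $m_M$ to make $f$ small, and one further factor to reduce the coefficient of $\ln M$. Let $s=80d+1$. Take $M\ge M_1$, both large enough that the first bound in Eq. (A2) is at most $1$. Define

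$$
m=m_{M_1}m_M^s,\qquad f=f_{M_1}f_M^s,\qquad u=u_{M_1}m_M^s+f_{M_1}u_M\sum_{i=0}^{s-1}m_M^if_M^{s-1-i}.
$$

Then $Pu=(m_{M_1}-f_{M_1})m_M^s+f_{M_1}(m_M^s-f_M^s)=m-f$. These sequences are supported in $|j|\le CM^d$. Equations (A2) and (A3) give

$$
\|f\|_1\le(C/M)^s,\qquad\|u\|_1\le CM^d,\qquad\|u\|_*^2\le C\left(\ln M_1+M_1^{-2}\ln M\right). \tag{A4}
$$

For large $M$ the first bound is at most $M^{-80d}=R^{-16}$, which proves Eq. (5).

**The tunneling path.** Let $\omega=|P(e^{ik})|/\|P\|_1\in[0,1]$. Its square is the real Laurent polynomial $P(z)P(1/z)/\|P\|_1^2$. For integer $t\ge0$ put $a_t=(1-\omega^2)^{t^2}$, with $a_0=1$. Then $a_t\le e^{-\omega^2t^2}$ and

$$
0\le a_t-a_{t+1}\le(2t+1)\,\omega^2e^{-\omega^2t^2}\le2\omega .
$$

It follows that $\sum_t(a_t-a_{t+1})^2\le2\omega$ and $\omega^2\sum_ta_t^2\le2\omega$.

Let $t_0=M^{2d}$ and $\phi_t=\frac12(1-t/t_0)\,a_tu$ for $0\le t\le t_0$. Thus $\phi_0=u/2$ and $\phi_{t_0}=0$. Parseval's identity gives

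$$
\sum_{t<t_0}\left(\|\phi_{t+1}-\phi_t\|_2^2+\|P\phi_t\|_2^2\right)\le C\left(\|u\|_*^2+\frac{\|u\|_2^2}{t_0}\right)\le C\left(\|u\|_*^2+1\right). \tag{A5}
$$

Set $\psi(t)=u-\phi_{t_0-t}$ for $0\le t\le t_0$, and $\psi(t)=\phi_{t-t_0}$ for $t_0\le t\le2t_0$. Set $\psi=0$ afterwards, and interpolate linearly. The duration $2t_0$ and the spatial range $CM^d+dt_0^2$ are below $R$ for large $M$.

On the first half of the path, $P\psi=m-f-P\phi$ with $m$ integer, so $\|\{P\psi\}\|_2\le\|f\|_2+\|P\phi\|_2$. On the second half, $\|\{P\psi\}\|_2\le\|P\phi\|_2$. Using convexity between integer times, $t_0\|f\|_2^2\le1$, and Eqs. (A4) and (A5), we obtain

$$
\mathcal S\le C_1\kappa\left(\ln M_1+M_1^{-2}\ln M\right), \tag{A6}
$$

where $C_1$ depends only on $P$. The same bound holds if the integral in Eq. (6) is replaced by a sum over integer times.

Choose $M_1=\lceil C\sqrt\kappa\rceil$ with $C$ large enough that $C_1\kappa M_1^{-2}\le1$. Then choose $C_0$ so that $\ln M\ge C_0\kappa\ln\kappa$ implies both $M\ge M_1$ and $\ln M\ge C_1\kappa\ln M_1$. We conclude that $\mathcal S\le2\ln M\le\ln R$, which proves Lemma 1.

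## Appendix B: Worldline estimates

We use the Trotter formula in the angle basis, with time step $\delta\tau$ the reciprocal of an integer, and let $\delta\tau\to0$ at the end. Up to normalization, the kernel of $e^{-\delta\tau\,n^2/2\kappa}$ is

$$
v(\theta)=\sum_{w\in\mathbb Z}e^{-\kappa(\theta+2\pi w)^2/2\delta\tau},\qquad e^{-\kappa\theta^2/2\delta\tau}\le\frac{v(\theta)}{v(0)}\le1. \tag{B1}
$$

The upper bound holds because the Fourier coefficients are positive. The lower bound follows by pairing $w$ with $-w$.

**Proof of (a).** The expectation is the factor by which the partition function changes when $J_l$ is replaced by $e^xJ_l$ on $A$. The angle-basis weight is positive and $\cos N_l\le1$. The factor is therefore at most $\exp[(e^x-1)\kappa|A|]\le e^{2\kappa x|A|}$.

**Proof of (b).** Complete the square:

$$
e^{-\delta\tau(n^2/2\kappa-hn)}=e^{\delta\tau\,\kappa h^2/2}\,e^{-\delta\tau(n-\kappa h)^2/2\kappa}.
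$$

By Poisson summation, the kernel of the last factor is the sum in Eq. (B1) with each term multiplied by a phase. Its modulus is at most $v$, which proves the claim.

**Proof of (c).** Expand each $\Gamma$ as a sum over an integer $k_a$. The operator $e^{2\pi ik_a\xi_{j_a}}$ translates $\theta_j$ by $2\pi k_au_{j_a-j}$, up to an overall sign that plays no role. This leads to the positive weight

$$
W(\theta,k)=\prod_ae^{-k_a^2}\prod_{l,\tau}e^{\delta\tau J_l\cos N_l(\tau)}\prod_{j,\tau}v\Bigl(\theta_j(\tau+\delta\tau)-\theta_j(\tau)-2\pi\sum_{a:\tau_a=\tau}k_au_{j_a-j}\Bigr).
$$

It is even under $(\theta,k)\to(-\theta,-k)$, so

$$
\frac{\mathbb E\prod_a\Gamma(\xi_{j_a}(\tau_a)-x_a)}{\mathbb E\prod_a\Gamma(\xi_{j_a}(\tau_a))}=\lim_{\delta\tau\to0}\Bigl\langle\cos\Bigl(2\pi\sum_ak_ax_a\Bigr)\Bigr\rangle_W. \tag{B2}
$$

The denominator is at most $1$, so it suffices to bound the right side.

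We use Ginibre's inequality [13] in the following form. On a finite product of circles and finite cyclic groups, consider the weight $\exp(\sum_\chi J_\chi\,\mathrm{Re}\,\chi)$, where $\chi$ runs over finitely many characters and $J_\chi\ge0$. Then the expectation of the real part of any character is nondecreasing in each $J_\chi$.

This monotonicity extends to $W$ by two approximations.

- Up to normalization, $v$ is the uniform limit as $r\to\infty$ of the $r$-fold convolution of $e^{(r\kappa/\delta\tau)\cos\theta}$. Each factor $v$ can thus be replaced by a chain of auxiliary rotors, a standard device (see, e.g., Ref. [15]).
- Replace $k_a\in\mathbb Z$ by $k_a\in\mathbb Z_D$, with weight $\exp[\frac{D^2}{2\pi^2}(\cos\frac{2\pi k_a}D-1)]$, and round every real coefficient of $2\pi k_a$ to a multiple of $1/D$. This weight tends to $e^{-k_a^2}$ and is at most $e^{-4k_a^2/\pi^2}$ for $|k_a|\le D/2$. Dominated convergence therefore applies as $D\to\infty$.

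Now define

$$
\Theta_j(\tau)=2\pi\sum_ak_a\,\psi_{j_a-j}(\tau-\tau_a),
$$

where term $a$ is included only for $\tau_a<\tau\le\tau_a+R$ on the time circle. Multiply $W$ by $\exp[\lambda\sum_{j,\tau}\cos(\theta_j(\tau)-\Theta_j(\tau))]$. Each added cosine is the real part of a character of $(\theta,k)$. The expectation in Eq. (B2) is therefore nondecreasing in $\lambda\ge0$.

As $\lambda\to\infty$, the angles are pinned to $\Theta$, and $k$ acquires the weight $W(\Theta,k)$. Term $a$ contributes $2\pi k_a(P\psi)_{j_a-l}$ to $N_l$. By the support bounds and the separation of the points, no cosine factor and no factor $v$ depends on two different $k_a$. Hence

$$
\frac{W(\Theta,k)}{W(0,0)}=\prod_ae^{-k_a^2}w_a(k_a),
$$

where $w_a$ is even and $0<w_a\le w_a(0)=1$.

Because $\psi(0)=u$, the inserted translation cancels the jump of $\Theta$ at $\tau_a$. Equation (B1) and the inequality $1-\cos2\pi y\le2\pi^2\{y\}^2$ then give

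$$
\liminf_{\delta\tau\to0}w_a(\pm1)\ge e^{-\mathcal S}\ge1/R .
$$

Near an end of the chain some nonnegative terms of the action are absent, which only improves this bound.

The $k_a$ are thus independent and symmetric. In the limit, each satisfies $|k_a|=1$ with probability at least $2e^{-1}/(R\sum_ke^{-k^2})>0.4/R$. Since $1-\cos2\pi x\ge8\{x\}^2$, the right side of Eq. (B2) is at most $\prod_a(1-3\{x_a\}^2/R)$. This proves Lemma 2.

**Villain weights.** In this case $\delta\tau=1$, and the cosine factors are also replaced by periodic Gaussians. Both kinds of factor obey the bounds in Eq. (B1). The proof of (b) is unchanged. So is the proof of (c), using the integer-time version of Eq. (A6).

The argument for (b) also applies to the currents and gives $\mathbb E\exp(\sum hr)\le\exp(\frac\kappa2\sum h^2)$. Summing over signs yields $\mathbb E\,e^{\mathcal N_A}\le(2e^{\kappa/2})^{|A|}\le e^{\kappa|A|}$. Jensen's inequality then gives (a).
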